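# New Lower Bounds for Index Coding on Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *index code* for a graph $G$ is a broadcast from which every vertex can recover its own bit, given the bits of its neighbors. The least length of such a broadcast is denoted by $\ell(G)$. For the random graph $G(n,1/2)$, the best *linear* index codes have length $\Theta(n/\log n)$, by a theorem of Golovnev, Regev, and Weinstein. For unrestricted codes the known lower bound has order $\log n$ and comes from the independence number. We prove that, with high probability, $\ell(G(n,1/2))\ge(1/4-o(1))\log_2^2 n$. Thus, for almost all graphs, $\ell(G)$ exceeds the independence number by an unbounded factor. Moreover, $\Omega(\log^2 n)$ bits are needed even if a typical vertex only has to guess its bit with a fixed advantage over a coin toss.

## 1. Introduction

Throughout, graphs are finite and simple, and $\log$ means $\log_2$. For a vertex $v$ we write $N(v)$ for its neighborhood, and for a set $J$ of vertices we put $N[J]:=J\cup\bigcup_{v\in J}N(v)$.

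Let $G$ be a graph on an $n$-element set $V$. A sender holds $x\in\{0,1\}^V$. Each vertex $v$ knows the restriction $x|_{N(v)}$ and wants to learn $x_v$. A *scheme of length $\ell$* consists of an encoder $E:\{0,1\}^V\to\{0,1\}^\ell$ and decoders $D_v:\{0,1\}^\ell\times\{0,1\}^{N(v)}\to\{0,1\}$. It is an *index code* if
$$D_v\big(E(x),x|_{N(v)}\big)=x_v\qquad\text{for all } x \text{ and } v.$$
The least length of an index code for $G$ is denoted by $\ell(G)$. The model is due to Birk and Kol [5], and this formulation is due to Bar-Yossef, Birk, Jayram, and Kol [3].

There are two basic estimates [3]:
$$\alpha(G)\le \ell(G)\le\chi(\overline G).$$
For the upper bound, one partitions $V$ into cliques and broadcasts the parity of each. For a typical graph the two estimates are very far apart. With high probability (whp),
$$(2-o(1))\log n\le \ell(G(n,1/2))\le (1/2+o(1))\,n/\log n,\tag{1}$$
where the right-hand side comes from Bollobás's theorem [6]. The question of the behavior of index codes on random graphs goes back to Lubetzky and Stav [12].

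For linear codes the answer is known. Their optimal length is the minrank of $G$ over $\mathbb F_2$ [3]. Haviv and Langberg [11] proved that the minrank of $G(n,1/2)$ is $\Omega(\sqrt n)$, and they also obtained strong bounds for locally decodable and low-density codes. Golovnev, Regev, and Weinstein [10] then showed that the minrank is $\Theta(n/\log n)$. Alon, Balla, Gishboliner, Mond, and Mousset [1] extended this to all fields.

These arguments rest on union bounds over linear objects, and there are far too many nonlinear codes to be treated in the same way. Nor can one simply assume linearity: Lubetzky and Stav [12] constructed graphs with $\ell(G)=n^{o(1)}$ for which binary linear codes need $n^{1-o(1)}$ bits. To our knowledge, the order of the lower bound in (1) has not been improved, so that even the following was undecided.

**Problem 1.** Is $\ell(G(n,1/2))=O(\log n)$ whp? Equivalently, is the bound $\ell(G)\ge\alpha(G)$ tight up to a constant factor for almost all graphs?

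We show that the answer is no.

**Theorem 2.** *Fix $p\in(0,1)$ and let $b:=1/(1-p)$. Then whp*
$$\ell(G(n,p))\ge\left(\tfrac14-o(1)\right)\log n\cdot\log_b n.$$
*In particular, whp $\ell(G(n,1/2))\ge(1/4-o(1))\log^2 n$.*

*Remark 3.* Theorem 2 settles Problem 1, but it does not determine the order of $\ell(G(n,1/2))$. The upper bound in (1) is still much larger.

We next allow errors. A scheme has *advantage* at least $\gamma$ if
$$\Pr\big(D_v(E(x),x|_{N(v)})=x_v\big)\ge\tfrac12+\gamma,$$
where $x$ and $v$ are independent and uniform. The information-theoretic argument of [3] gives a lower bound of order $\gamma^2\log n$ on the length of such a scheme for $G(n,1/2)$. The gain of Theorem 2 persists in this setting.

**Theorem 4.** *Whp, $G(n,1/2)$ has the following property. For every $\gamma\in[n^{-1/8},1/2]$, every scheme with advantage at least $\gamma$ has length at least*
$$\frac{\log^2 n}{20\log(2/\gamma)}.$$

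*Remark 5.* Theorem 4 also covers schemes that use shared randomness, since the random string can be fixed without decreasing the advantage.

Both theorems come from one inequality, which is valid for every graph and is proved in Section 2. Section 3 contains the proof of Theorem 2, and Section 4 that of Theorem 4.

## 2. The Domination Lemma

The bound $\ell(G)\ge\alpha(G)$ uses a single independent set. We use all independent sets of a given size at once. Each of them yields a $\pm1$-valued function on the cube, and two such functions are orthogonal unless the two sets dominate each other. The following parameters measure how many functions there are and how much they can overlap.

**Definition 6.** Let $\mathcal I_r$ be the family of independent sets of size $r$ in $G$, and let $i_r(G):=|\mathcal I_r|$. Put
$$m_r(G):=\max_{S\subseteq V}\big|\{I\in\mathcal I_r:\ I\subseteq S\subseteq N[I]\}\big|.$$

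In other words, $m_r(G)$ is the largest number of maximal independent sets of size $r$ in an induced subgraph of $G$.

Once the broadcast word is fixed, each decoder becomes a function of the neighbors' bits alone. This is the viewpoint of the confusion graph [2, 3].

**Definition 7.** A *strategy* is a family of functions $f_v:\{0,1\}^{N(v)}\to\{0,1\}$, $v\in V$. Given a strategy, put
$$\varphi_v(x):=(-1)^{x_v+f_v(x|_{N(v)})},\qquad \varphi_I:=\prod_{v\in I}\varphi_v,\qquad F_r:=\sum_{I\in\mathcal I_r}\varphi_I.$$

Thus $\varphi_v(x)=1$ exactly when $v$ guesses its bit correctly. In what follows, probabilities and expectations over $x$ refer to the uniform measure on $\{0,1\}^V$.

We use the Fourier expansion on the cube (see [13]). For $h:\{0,1\}^V\to\mathbb R$ and $S\subseteq V$, let
$$\widehat h(S):=\mathbb E\big[h(x)(-1)^{\sum_{v\in S}x_v}\big].$$
Parseval's identity states that $\mathbb E[h^2]=\sum_S\widehat h(S)^2$.

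**Lemma 8 (Domination Lemma).** *For every graph $G$, every strategy, and every $r\ge1$,*
$$\mathbb E[F_r^2]\le i_r(G)\,m_r(G).$$

*Proof.* Let $I\in\mathcal I_r$. The function $\varphi_I$ depends only on the coordinates in $N[I]$, so $\widehat{\varphi_I}(S)=0$ unless $S\subseteq N[I]$.

Now let $v\in I$. Flipping $x_v$ changes the sign of $\varphi_v$. It does not affect $\varphi_w$ for any other $w\in I$, because $v\notin N(w)$. Hence it changes the sign of $\varphi_I$, and so $\widehat{\varphi_I}(S)=0$ unless $v\in S$. Altogether,
$$\widehat{\varphi_I}(S)\ne0\quad\Longrightarrow\quad I\subseteq S\subseteq N[I].$$

For each $S$, therefore, at most $m_r(G)$ of the numbers $\widehat{\varphi_I}(S)$ are nonzero. By Parseval's identity and the Cauchy–Schwarz inequality,
$$\mathbb E[F_r^2]=\sum_S\Big(\sum_{I\in\mathcal I_r}\widehat{\varphi_I}(S)\Big)^2\le m_r(G)\sum_{I\in\mathcal I_r}\sum_S\widehat{\varphi_I}(S)^2.$$
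Each inner sum on the right equals $\mathbb E[\varphi_I^2]=1$. ∎

**Corollary 9.** *If $1\le r\le\alpha(G)$, then $\ell(G)\ge\log\big(i_r(G)/m_r(G)\big)$.*

*Proof.* Consider an index code of length $\ell$. Fix $y\in\{0,1\}^\ell$ and take the strategy $f_v:=D_v(y,\cdot)$. If $E(x)=y$, then all guesses are correct, so $F_r(x)=i_r(G)$. Markov's inequality and Lemma 8 give
$$\Pr(E(x)=y)\le\frac{\mathbb E[F_r^2]}{i_r(G)^2}\le\frac{m_r(G)}{i_r(G)}.$$
Summing over $y$ yields $1\le2^\ell m_r(G)/i_r(G)$. ∎

This is a spectral estimate in the tradition of Delsarte [7]. Its useful feature here is that the lower bound no longer mentions the code. We only have to estimate two graph parameters, and no union bound over codes is needed.

## 3. Exact decoding

### 3.1 Combinatorial lemmata

In this section $p\in(0,1)$ is fixed, $b=1/(1-p)$, and $G=G(n,p)$. For $J\subseteq V$, let $T(J):=V\setminus N[J]$. We set $\varepsilon:=n^{-1/8}$.

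**Lemma 10.** *Whp, every set $J$ of size $j\le\frac12\log_b n$ satisfies*
$$(1-\varepsilon)\,nb^{-j}\le|T(J)|\le(1+\varepsilon)\,nb^{-j}.$$

*Proof.* The variable $|T(J)|$ is binomial with mean $\mu=(n-j)b^{-j}\ge\sqrt n/2$. This mean differs from $nb^{-j}$ by at most $j$, which is $o(\varepsilon nb^{-j})$. By the Chernoff bound,
$$\Pr\big(\,\big||T(J)|-\mu\big|>\varepsilon\mu/2\,\big)\le2\exp(-\varepsilon^2\mu/12)\le2\exp(-n^{1/4}/24).$$
There are only $n^{O(\log n)}$ sets $J$ to consider. ∎

Call a sequence $P_1,\dots,P_t$ of pairwise disjoint sets of vertices *dominating* if, whenever $i<i'$, every vertex of $P_{i'}$ has a neighbor in $P_i$.

**Lemma 11.** *Whp, for every $j\ge1$, every dominating sequence of $j$-element sets has length at most $5b^j\ln n$.*

*Proof.* Let $t:=\lceil4b^j\ln n\rceil+1$, so that $4b^j\ln n\le t-1\le5b^j\ln n$. Fix disjoint $j$-element sets $P_1,\dots,P_t$.

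For each $i$ and each $u\in P_{i+1}\cup\dots\cup P_t$, consider the event that $u$ has a neighbor in $P_i$. There are $j\binom t2$ such events, each of probability $1-b^{-j}$. They involve disjoint sets of vertex pairs, so they are independent. Hence the expected number of dominating sequences of length $t$ is at most
$$n^{jt}\exp\Big(-\frac{jt(t-1)}{2b^j}\Big)\le n^{-jt}\le n^{-2j}.$$
The sum of these bounds over all $j\ge1$ tends to $0$. ∎

The next lemma is the main combinatorial step. Its proof adapts the induction in the sunflower lemma of Erdős and Rado [8]. The point is that the petals of a sunflower of maximal independent sets form a dominating sequence.

**Lemma 12.** *If $G$ satisfies the conclusion of Lemma 11, then for every $r\ge1$,*
$$m_r(G)\le r!\,(5\ln n)^r\,b^{r(r+1)/2}.$$

*Proof.* Fix $S\subseteq V$. For $K\subseteq V$ with $|K|\le r$, let
$$\mathcal F_K:=\{I\in\mathcal I_r:\ K\subseteq I\subseteq S\subseteq N[I]\}.$$
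We prove by induction on $j:=r-|K|$ that
$$|\mathcal F_K|\le\prod_{h=1}^{j}\big(5h\,b^h\ln n\big).\tag{2}$$
The case $K=\emptyset$ of (2) gives the lemma.

If $j=0$, then $|\mathcal F_K|\le1$. Now let $j\ge1$. Choose a maximal collection $I_1,\dots,I_t\in\mathcal F_K$ for which the sets $P_i:=I_i\setminus K$ are pairwise disjoint.

Suppose that $i<i'$ and $u\in P_{i'}$. Then $u\in S\setminus I_i$, so $u$ has a neighbor in $I_i$. This neighbor is not in $K$, since $K\cup\{u\}\subseteq I_{i'}$ is independent. It therefore lies in $P_i$. Thus $P_1,\dots,P_t$ is dominating, and $t\le5b^j\ln n$.

By maximality, every member of $\mathcal F_K$ contains one of the $jt$ vertices of $P_1\cup\dots\cup P_t$. Consequently
$$|\mathcal F_K|\le\sum_{u\in P_1\cup\dots\cup P_t}|\mathcal F_{K\cup\{u\}}|,$$
and (2) follows from the induction hypothesis. ∎

### 3.2 Applying the Domination Lemma

Assume that $n$ is large and that $G$ satisfies the conclusions of Lemmata 10 and 11. Take $r:=\lfloor\frac12\log_b n\rfloor$.

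Build an ordered independent $r$-tuple one vertex at a time. By Lemma 10, after $j$ vertices have been chosen there are at least $nb^{-j}/2$ choices for the next one. Hence
$$i_r(G)\ge\frac1{r!}\Big(\frac n2\Big)^r b^{-r(r-1)/2}.$$
Combining this with Lemma 12 and the inequality $b^r\le\sqrt n$, we obtain
$$\frac{i_r(G)}{m_r(G)}\ge\frac{n^r\,b^{-r^2}}{(r!)^2(10\ln n)^r}\ge\Big(\frac{\sqrt n}{10r^2\ln n}\Big)^r.$$
Corollary 9 now yields
$$\ell(G)\ge r\Big(\tfrac12\log n-O(\log\log n)\Big)=\Big(\tfrac14-o(1)\Big)\log n\cdot\log_b n.$$
This proves Theorem 2. ∎

## 4. Decoding with errors

When some guesses are wrong, the terms of $F_r$ may cancel. The proof of Theorem 4 therefore has two steps. We first show that $F_r$ is essentially determined by the number of correct guesses, whichever vertices make them. We then apply Lemma 8 to bound the probability that this number is large.

Throughout the section $G=G(n,1/2)$, so $b=2$. Let $B$ be the symmetric $V\times V$ matrix with $B_{vu}=-1$ if $u\in N(v)\cup\{v\}$, and $B_{vu}=1$ otherwise. Its entries above the diagonal are independent uniform signs. By a theorem of Füredi and Komlós [9], a symmetric matrix with such entries and zero diagonal has operator norm $(2+o(1))\sqrt n$ whp. So whp
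$$\|B\|\le3\sqrt n.\tag{3}$$

We assume from now on that $n$ is large, that (3) holds, and that $G$ satisfies the conclusions of Lemmata 10 and 11. All subsequent statements are deterministic consequences of these assumptions.

### 4.1 Counting independent sets with signs

For $s\in\{-1,1\}^V$ and $T\subseteq V$, write $s(T):=\sum_{v\in T}s_v$. Given an integer $r$ with $1\le r\le\frac18\log n$, put
$$M:=n^r2^{-\binom r2},\qquad n_j:=(1+\varepsilon)\,n2^{-j}\quad(0\le j\le r).$$
By Lemma 10, there are at most $n_0n_1\cdots n_{j-1}$ ordered independent $j$-tuples. Since $(1+\varepsilon)^r\le2$, this gives in particular
$$r!\,i_r(G)\le2M.\tag{4}$$

**Lemma 13.** *For every $1\le r\le\frac18\log n$ and every $s\in\{-1,1\}^V$,*
$$\Big|\,r!\sum_{I\in\mathcal I_r}\prod_{v\in I}s_v-\Big(\frac{s(V)}n\Big)^rM\,\Big|\le\frac{6r^22^r}{\sqrt n}\,M.$$

*Proof.* For $0\le j\le r$, define
$$H_j:=2^{-\binom{r-j}2}\sum_{(v_1,\dots,v_j)}s_{v_1}\cdots s_{v_j}\;s\big(T(\{v_1,\dots,v_j\})\big)^{r-j}.$$
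Here the sum runs over ordered tuples of distinct, pairwise nonadjacent vertices, and $0^0=1$. Then
$$H_0=\Big(\frac{s(V)}n\Big)^rM,\qquad H_r=r!\sum_{I\in\mathcal I_r}\prod_{v\in I}s_v.$$
So it suffices to bound the consecutive differences.

Fix $j<r$ and let $k:=r-j$. For a given $j$-tuple, write $T:=T(\{v_1,\dots,v_j\})$, and for $v\in T$ write $T_v:=T(\{v_1,\dots,v_j,v\})$. Since $\binom k2-\binom{k-1}2=k-1$, we have
$$H_{j+1}-H_j=2^{-\binom k2}\sum_{(v_1,\dots,v_j)}s_{v_1}\cdots s_{v_j}\sum_{v\in T}s_v\Big[\big(2s(T_v)\big)^{k-1}-s(T)^{k-1}\Big].\tag{5}$$
This vanishes if $k=1$, so suppose that $k\ge2$.

By the definition of $B$,
$$2s(T_v)-s(T)=\sum_{u\in T}B_{vu}s_u.$$
The Cauchy–Schwarz inequality, (3), and Lemma 10 therefore give
$$\sum_{v\in T}\big|2s(T_v)-s(T)\big|\le\|B\|\,|T|\le3\sqrt n\,n_j.$$
Lemma 10 also shows that $|s(T)|\le n_j$ and $|2s(T_v)|\le2n_{j+1}=n_j$. Hence the bracket in (5) has absolute value at most $(k-1)n_j^{k-2}\,|2s(T_v)-s(T)|$. It follows that the sum over $v\in T$ in (5) has absolute value at most $3r\sqrt n\,n_j^{k-1}$.

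Finally, the identity $\binom j2+jk+\binom k2=\binom r2$ gives
$$2^{-\binom k2}\,n_0\cdots n_{j-1}\,n_j^k=(1+\varepsilon)^rM\le2M.$$
Therefore
$$|H_{j+1}-H_j|\le\frac{6r\sqrt n}{n_j}\,M\le\frac{6r2^r}{\sqrt n}\,M.$$
Summing over $0\le j<r$ completes the proof. ∎

### 4.2 Bounding the number of correct guesses

For $\gamma\in[n^{-1/8},1/2]$, let
$$r(\gamma):=\Big\lfloor\frac{\log n}{4\log(2/\gamma)}\Big\rfloor.$$
Since $2\le\log(2/\gamma)\le1+\frac18\log n$, we have $1\le r(\gamma)\le\frac18\log n$.

**Lemma 14.** *Let $\gamma\in[n^{-1/8},1/2]$ and $r=r(\gamma)$. Then every strategy satisfies*
$$\Pr\Big(\sum_{v\in V}\varphi_v(x)\ge\gamma n\Big)\le n^{-9r/16}.$$

*Proof.* The choice of $r$ gives $2^r\le\gamma^rn^{1/4}$. So the error term in Lemma 13 is at most $6r^2n^{-1/4}\gamma^rM\le\gamma^rM/2$. Applying Lemma 13 with $s_v=\varphi_v(x)$, we see that
$$\sum_{v}\varphi_v(x)\ge\gamma n\quad\Longrightarrow\quad F_r(x)\ge\frac{\gamma^rM}{2\,r!}.$$
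By Markov's inequality, Lemma 8, (4), and Lemma 12, the probability of this event is at most
$$\frac{4(r!)^2\,i_r(G)\,m_r(G)}{\gamma^{2r}M^2}\le\frac{8\,r!\,m_r(G)}{\gamma^{2r}M}\le\frac{8(r!)^2(5\ln n)^r2^{r^2}}{\gamma^{2r}n^r}\le\Big(\frac{40r^2\,2^r\ln n}{\gamma^2n}\Big)^r.$$
As $2^r\le n^{1/8}$ and $\gamma^{-2}\le n^{1/4}$, the expression in parentheses is at most $40r^2n^{-5/8}\ln n\le n^{-9/16}$. ∎

### 4.3 Finishing the proof

Consider a scheme of length $\ell$ with advantage at least $\gamma$, and let $r=r(\gamma)$. Let $Z(x)$ be the number of vertices that decode correctly on input $x$, minus the number that do not. Then $\mathbb E[Z]\ge2\gamma n$ and $Z\le n$, which implies
$$\Pr(Z\ge\gamma n)\ge\gamma.$$

For each $y\in\{0,1\}^\ell$, apply Lemma 14 to the strategy $f_v=D_v(y,\cdot)$. On the event $E(x)=y$ we have $Z=\sum_v\varphi_v$, so
$$\Pr\big(E(x)=y\text{ and }Z\ge\gamma n\big)\le n^{-9r/16}.$$
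Summing over $y$ gives $\gamma\le2^\ell n^{-9r/16}$.

Now use $\gamma\ge n^{-1/8}$ and $r\ge1$, together with the fact that $\lfloor a\rfloor\ge a/2$ for $a\ge1$. We obtain
$$\ell\ge\frac{9r}{16}\log n-\frac18\log n\ge\frac{7r}{16}\log n\ge\frac{7\log^2n}{128\log(2/\gamma)}\ge\frac{\log^2n}{20\log(2/\gamma)}.$$
This proves Theorem 4. ∎

## 5. Concluding remarks

We close by indicating how far the method can go. Corollary 9 applies only for $r\le\alpha(G)$, and $i_r(G)\le n^r$. So it never gives more than $\alpha(G)\log n$, and for $G(n,1/2)$ Theorem 2 extracts from it all that is available, up to a constant factor.

A polynomial lower bound along these lines would require control of the products $\varphi_R$ over much larger sets $R$. Such sets span many edges, and flipping one of their bits then changes the guesses of other members of $R$ in an arbitrary way. We do not know how to handle this. In particular, it remains open whether nonlinear codes can beat linear ones by more than a constant factor on a random graph.

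Our argument also concerns the case of one bit per vertex. It does not improve the known bounds on the broadcast rate [2, 4], in which each vertex holds a long string and the length of the code is normalized accordingly.

## References

[1] N. Alon, I. Balla, L. Gishboliner, A. Mond, and F. Mousset, The minrank of random graphs over arbitrary fields, *Israel J. Math.* 235 (2020).

[2] N. Alon, A. Hassidim, E. Lubetzky, U. Stav, and A. Weinstein, Broadcasting with side information, *Proc. 49th IEEE FOCS* (2008).

[3] Z. Bar-Yossef, Y. Birk, T. S. Jayram, and T. Kol, Index coding with side information, *IEEE Trans. Inform. Theory* 57 (2011).

[4] A. Blasiak, R. Kleinberg, and E. Lubetzky, Broadcasting with side information: bounding and approximating the broadcast rate, *IEEE Trans. Inform. Theory* 59 (2013).

[5] Y. Birk and T. Kol, Coding on demand by an informed source (ISCOD) for efficient broadcast of different supplemental data to caching clients, *IEEE Trans. Inform. Theory* 52 (2006).

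[6] B. Bollobás, The chromatic number of random graphs, *Combinatorica* 8 (1988).

[7] P. Delsarte, An algebraic approach to the association schemes of coding theory, *Philips Res. Rep. Suppl.* 10 (1973).

[8] P. Erdős and R. Rado, Intersection theorems for systems of sets, *J. London Math. Soc.* 35 (1960).

[9] Z. Füredi and J. Komlós, The eigenvalues of random symmetric matrices, *Combinatorica* 1 (1981).

[10] A. Golovnev, O. Regev, and O. Weinstein, The minrank of random graphs, *IEEE Trans. Inform. Theory* 64 (2018).

[11] I. Haviv and M. Langberg, On linear index coding for random graphs, *Proc. IEEE ISIT* (2012).

[12] E. Lubetzky and U. Stav, Nonlinear index coding outperforming the linear optimum, *IEEE Trans. Inform. Theory* 55 (2009).

[13] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
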